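\documentstyle[aps]{revtex}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\me}{{\rm e}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\rRe}{{\rm Re}}

\begin{document}

\draft

\title{Analysis of the Lower Scaling Region in Turbulence based on
a Local Energy Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}

Arimitsu and Arimitsu fitted the number $n$ of cascade steps to simulated
velocity fluctuations at each separation $r$, and inferred from $n(r)$ a second,
{\it lower} scaling region below the Taylor microscale.
Here the dependence on $r$ is derived from a cascade that is stopped by a local
balance between flux, transfer and dissipation, with no adjustable crossover
function. For cascades with independent steps the model conserves energy exactly
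at every separation and Reynolds number.
For the Tsallis-type cascade, the central width of the distribution is obtained in
closed form from the inertial range down to $r=0$.
The whole crossover of the logarithmic variance at infinite Reynolds number is
also determined, and it does not depend on the entropy index.
By either measure the {\it lower} region is a crossover whose slope grows without
bound with the Reynolds number.
At leading order, the formula for the width reproduces eighteen published values
of $n$ within 8\%, given the Kolmogorov constant and the values at the largest
separation.

\end{abstract}

Since the theory of Kolmogorov \cite{K41}, the intermittency of fully developed
turbulence has been described mostly by random cascades, among them the log-normal
model \cite{Oboukhov62,K62,Yaglom} and the multifractal models
\cite{Mandelbrot74,Frisch-Parisi,Meneveau87}.
Arimitsu and Arimitsu \cite{AA4} obtained a multifractal spectrum from the
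R\'{e}nyi or Tsallis entropy. In \cite{AA} they compared the resulting probability
density function (PDF) of velocity fluctuations with the direct numerical
simulation (DNS) of Gotoh et al.\ \cite{Gotoh02} at $R_\lambda=381$, adjusting the
number $n$ of steps at each separation $r$.
They found that $n$ gains one unit per halving of $r$ at large separations, but
2.5 to 2.8 units below a length close to the Taylor microscale $\lambda$, and they
read this as a new scaling region.
Gotoh and Kraichnan \cite{GK} objected that the fitted $n$ reaches 21.5, whereas
the DNS has room for at most nine halvings, and they left the proposal unassessed.

A separate line of work rests on the fluctuations of the viscous cutoff
\cite{PV,Nelkin,FV,Benzi91}.
Eggers and Wang \cite{EW} stopped the cascade at a critical local Reynolds number
and expressed the PDF at any $r$ through inertial exceedance probabilities. Their
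cutoff is smoothed by a chosen function with a fitted width.
Meneveau \cite{Meneveau96} and Chevillard et al.\ \cite{Chev06,Chev12} used
Batchelor's interpolation instead; in \cite{Chev12} the mean dissipation is
recovered asymptotically, by steepest descent.
These models show a rapid growth of intermittency near the dissipation range, but
its dependence on $r$ is evaluated numerically.
The closest analytical result is that of Chevillard, Castaing and L\'{e}v\^{e}que
\cite{CCL}. They argued that the variance of the logarithmic amplitude is
multiplied by $4/(1+h)^2\approx 9/4$, where $h$ is the typical H\"older exponent,
across a range of $\ln r$ of order $\sqrt{\ln \rRe}$. They also noted that the
upper end of this range is not $\lambda$.

In this paper, we will replace the chosen crossover functions by an energy balance
and solve the resulting model. This gives three results which, to our knowledge,
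are new: exact conservation of energy at all separations,
Eq.~(\ref{mean balance}); the effective number of steps at any separation and
Reynolds number, Eq.~(\ref{N exact}); and the universal profile (\ref{V}), of which
\cite{CCL} gives the two end values and the order of the width.
We will then compare the second result with the numbers fitted in \cite{AA}.
The balance is a hypothesis and is not deduced from the equation of motion.
The three results are proved from it.

The flow obeys the incompressible Navier-Stokes equation
$
\partial {\vec u}/\partial t + ({\vec u}\cdot{\vec \nabla}){\vec u}
= -{\vec \nabla}(p/\rho) + \nu\nabla^2{\vec u}
$,
with energy supplied at the rate $\epsilon$ to eddies of size $\ell_0$.
The Kolmogorov scale is $\eta=(\nu^3/\epsilon)^{1/4}$.
We label an eddy of size $\ell$ by its depth $s=\ln(\ell_0/\ell)$, and describe the
inviscid cascade by a positive random amplitude $v_s$, continuous in $s$, with
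$v_0=(\epsilon\ell_0)^{1/3}$. The energy flux through the size $\ell$ is
$\epsilon_s=v_s^3/\ell$.
Following \cite{K62,Castaing90}, the measured velocity difference is written as
$\delta u(r)=\beta w$, where $\beta$ is an independent random number whose law does
not depend on $r$. In the inertial range $w$ is the amplitude $v_s$ at $\ell=r$.
Our task is to find $w$ when viscosity matters.

We assume that the difference across $r$ is produced by an eddy of a random size
$\ell>r$, inside which the flow is smooth. The flux received by this eddy is partly
passed on through the scale $r$ and partly dissipated:
\be
\frac{w}{r}=\frac{v_s}{\ell}\equiv G, \qquad
\epsilon_s=\frac{w^3}{r}+c\nu\,\frac{w^2}{r^2}.
\label{balance}
\ee
The second equation adds a turbulent viscosity $r^2G$ to $c\nu$, in the manner of
Heisenberg \cite{Heisenberg48} and Smagorinsky \cite{Smagorinsky63}; see
\cite{Benzi99} for its relation to refined similarity.
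The constant $c$ is fixed by isotropy. For longitudinal differences, the relation
$\epsilon=15\nu\bra(\partial u/\partial x)^2\ket$ requires $c=15\bra\beta^2\ket$.
Since $\epsilon_s=G^3\ell^2$, the balance is equivalent to
\be
\ell^2=r^2+c\nu/G.
\label{rule}
\ee
The cascade is therefore stopped at the first depth $s_*$ at which
\be
K(s)\equiv\left(1-r^2/\ell^2\right)\ell\, v_s
\label{K}
\ee
has fallen to $c\nu$. We put $R=v_0\ell_0/c\nu$, which is the Reynolds number
divided by $c$, and consider $0\leq r<\ell_0(1-1/R)^{1/2}$, so that $K(0)>c\nu$.
For $r>0$ we have $s_*<\ln(\ell_0/r)$, because $K$ vanishes at $\ell=r$.
For $r=0$ the rule is that of Paladin and Vulpiani \cite{PV}, and $\beta G$ is the
velocity gradient.

Let us determine the distribution of $G$. By (\ref{rule}), $G$ is an increasing
function of $s_*$ and exceeds $c\nu/(\ell_0^2-r^2)$. For any $g$ above this value,
define
\be
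\ell(g)=\left(r^2+c\nu/g\right)^{1/2}, \qquad s(g)=\ln\left[\ell_0/\ell(g)\right].
\label{ell g}
\ee
Then $G>g$ if and only if $K>c\nu$ on the whole interval $[0,s(g)]$.
We call a cascade {\it monotone} if the local Reynolds number $\ell v_s/\nu$
decreases to zero along every realization. In that case $K$ decreases as well, and
only the end point has to be tested. There $K=c\nu v_s/(g\ell)$, so that
\be
\Prob\,(G>g)=F(g)\equiv\Prob\left(v_{s(g)}>g\,\ell(g)\right).
\label{law}
\ee
Only the inertial distribution at a single size enters, whatever the correlations
between sizes may be. Equation (\ref{law}) has the structure used by Eggers and
Wang \cite{EW}, with their smoothing function now determined by (\ref{ell g}).

In the theory of \cite{AA4,AA} one has $v_s=v_0\me^{-\alpha s/3}$, and the variable
$x=(\alpha-\alpha_0)/\Delta\alpha$ has the density
\be
\frac{\Gamma(k+3/2)}{\sqrt{\pi}\,\Gamma(k+1)}\,(1-x^2)^k \quad (\vert x\vert<1),
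\qquad k=\frac{s}{(1-q)\ln 2}, \qquad
(\Delta\alpha)^2=\frac{2X}{(1-q)\ln 2},
\label{Tsallis}
\ee
with constants $\alpha_0$, $X$ and $q<1$.
These distributions belong to a monotone cascade, constructed as follows.
Draw once a random sign and a number $U$ uniform on $(0,1)$. Let $x_s$ have that
sign, and let $\vert x_s\vert$ be the $U$-quantile of $\vert x\vert$ under
(\ref{Tsallis}).
We use the fact that two densities with a monotone ratio have ordered quantiles.
For $k'>k$ the ratio $(1-x^2)^{k'-k}$ decreases with $\vert x\vert$, so
$\vert x_s\vert$ does not increase with $s$.
The variable $y=k\vert x\vert$ has a density proportional to $(1-y^2/k^2)^k$ on the
growing interval $(0,k)$. With $\omega=y^2/k^2$, the derivative
$\partial_k[k\ln(1-y^2/k^2)]=\ln(1-\omega)+2\omega/(1-\omega)$ increases with $y$,
so $s\vert x_s\vert$ does not decrease.
Together these give $0\leq s'\vert x_{s'}\vert-s\vert x_s\vert\leq s'-s$ for
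$s'>s$. Hence
$\ln(\ell v_s/\ell_0v_0)=-(1+\alpha_0/3)s-\Delta\alpha\, s x_s/3$
is continuous and falls at a rate of at least $1+(\alpha_0-\Delta\alpha)/3$.
This rate is positive for the parameters of \cite{AA}, where
$\alpha_0-\Delta\alpha=-0.022$ ($-0.377$) for longitudinal (transverse)
fluctuations. Equation (\ref{law}) thus applies, and it reads
\be
\Prob\,(G>g)=I_{(1+x)/2}(k+1,k+1), \qquad
x=\frac{1}{\Delta\alpha}\left[3-\alpha_0-\frac{3\ln(g\ell_0/v_0)}{s(g)}\right].
\label{beta}
\ee
Here $I$ is the regularized incomplete beta function, $k$ is taken at $s=s(g)$, and
$x$ is replaced by $\pm1$ when it leaves $[-1,1]$.
This one formula covers all separations, and no number of steps is left to be
fitted.

We turn to the conservation of energy. If the steps are independent and each
conserves the mean flux, $\epsilon_s$ is a martingale \cite{Mandelbrot74}.
The optional stopping theorem states that a right-continuous martingale keeps its
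mean when it is stopped at a bounded stopping time \cite{KS}.
For $r>0$ the depth $s_*$ is such a time. Thus $\bra\epsilon_{s_*}\ket=\epsilon$,
that is,
\be
\frac{\bra w^3\ket}{r}+c\nu\,\frac{\bra w^2\ket}{r^2}=\epsilon
\label{mean balance}
\ee
{\it exactly}, at every separation and Reynolds number.
The same proof covers cascades with jumps, if $s_*$ is the first depth with
$K\leq c\nu$ and $w$ is defined by the second equation of (\ref{balance}).
Equation (\ref{mean balance}) is an algebraic counterpart of Kolmogorov's equation
$-5\bra\delta u^3\ket/4r+(15\nu/2r)\,d\bra\delta u^2\ket/dr=\epsilon$, with
$\bra\beta^3\ket=-4/5$ and with the derivative replaced by its small-$r$ form
$2\bra\delta u^2\ket/r$.
Note that (\ref{rule}) is the only rule of the form $\ell=\ell(r,w,\nu)$, with
$w/r=v_s/\ell$, that satisfies (\ref{mean balance}) for all such cascades.
Indeed, for a constant flux (\ref{mean balance}) reads
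$G^3r^2+c\nu G^2=\epsilon=G^3\ell^2$, and $\epsilon$ is arbitrary.

The log-normal cascade, which corresponds to $q=1$, has
$Y_s\equiv\ln(\epsilon_s/\epsilon)=\sqrt{\mu}\,W_s-\mu s/2$, where $W_s$ is a
Brownian motion and $\mu<8$ is the intermittency exponent.
It satisfies (\ref{mean balance}) but is not monotone, so we must estimate the
error of (\ref{law}). The condition $K(s)>c\nu$ reads
\be
Y_s>B(s)\equiv-3\ln R+4s-3\ln\left(1-r^2\me^{2s}/\ell_0^2\right).
\ee
The function $B$ is convex, and so it lies below its chord over $[0,s]$.
A path that starts at the height $D=-B(0)$ above a straight line, and is
conditioned to end at the height $H>0$ above it, touches the line with probability
$\exp(-2DH/\mu s)$ \cite{KS}. A path that avoids the chord also avoids $B$.
With $s=s(g)$ and $H=Y_s-B(s)$, we therefore have
\be
\Prob\,(H>E)\leq\Prob\,(G>g)\leq\Prob\,(H>0)=F(g),
\label{sandwich}
\ee
where $E$ is an independent exponential variable of mean $\mu s/2D$.
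As the density of $H$ is at most $(2\pi\mu s)^{-1/2}$, the error of (\ref{law}) is
at most $(\mu s/8\pi)^{1/2}/D$. This is below 0.014 for $\mu=0.240$ and the
longitudinal scales used below.

At $r=0$ the boundary $B$ is straight, and $s_*$ is the time at which a Brownian
motion with variance $\mu s$ and drift $d=4+\mu/2$ first covers the distance
$3\ln R$. Its generating function is
$\bra\me^{\omega s_*}\ket=R^{3[d-(d^2-2\mu\omega)^{1/2}]/\mu}$ for
$\omega\leq d^2/2\mu$ \cite{KS}. Since $G=c\nu\,\me^{2s_*}/\ell_0^2$, we obtain
\be
\bra G^m\ket=\left(c\nu/\ell_0^2\right)^m R^{3[d-(d^2-4\mu m)^{1/2}]/\mu}
\qquad (m\leq d^2/4\mu).
\ee
The exponents are those of Nelkin \cite{Nelkin}, but here the power laws and their
prefactors hold at every $R>1$. The case $m=2$ gives $c\nu\bra G^2\ket=\epsilon$,
which extends (\ref{mean balance}) to $r=0$.

Now we derive the dependence of the number of steps on $r$. Write
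\be
\ln(v_s/v_0)=-hs+y_s, \qquad \vert h\vert<1,
\ee
where $y_s$ is the fluctuating part. For (\ref{Tsallis}), $h=\alpha_0/3$ and
$y_s=-\Delta\alpha\,s x_s/3$. The typical dissipation length and its depth are
\be
\ell_d=\ell_0R^{-1/(1+h)}, \qquad s_d=\ln R/(1+h).
\ee
With $\gamma=\ln(g\ell_d^2/c\nu)$ and $\xi_r=\ln(\ell_d/r)$, the definitions
(\ref{ell g}) and (\ref{law}) become
\be
F=\Prob\left(y_{s_d+\xi}>\psi\right), \qquad
\xi=-\frac12\ln\left(\me^{-2\xi_r}+\me^{-\gamma}\right), \qquad
\psi=\gamma-(1-h)\xi,
\label{law log}
\ee
where $\xi=\ln(\ell_d/\ell)$. Let $\theta=1-r^2/\ell^2$, which is the dissipated
share of the flux in (\ref{balance}). Then $d\xi/d\gamma=\theta/2$, and
\be
d\psi/d\gamma=1-a\theta>0, \qquad a=(1-h)/2.
\label{dpsi}
\ee

We first measure the spread of $\ln w$ by its {\it central width} $\Sigma$, defined
so that the density of $\ln w$ at its median is $1/(\sqrt{2\pi}\,\Sigma)$.
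For a Gaussian, $\Sigma^2$ is the variance.
Let $p_s$ be the density of $y_s$. From (\ref{Tsallis}),
\be
\frac{1}{2\pi p_s(0)^2}=\frac{X}{9}M(s), \qquad
M(s)=s\,\frac{k\,\Gamma(k+1)^2}{\Gamma(k+3/2)^2}.
\ee
Stirling's series gives $M/s=1+O(1/k)$ and $M'\to1$ as $s\to\infty$.
Thus each halving deep in the inertial range adds $X\ln2/9$ to $\Sigma^2$, and we
define the effective number of steps by $N=9\Sigma^2/(X\ln2)$.

Because $y_s$ is symmetric at every depth, (\ref{law log}) can be written as
$F=1/2-\int_0^\psi p_{s_d+\xi}(y)\,dy$.
The median is the unique zero of $\psi$. At that point the dependence of
$p_{s_d+\xi}$ on $\gamma$ drops out of the derivative, and (\ref{dpsi}) gives
$-dF/d\gamma=(1-a\theta)\,p_{s_d+\xi}(0)$.
Moreover, $\psi=0$ means that
$\theta=\me^{2\xi-\gamma}=(\ell_d/\ell)^{1+h}$.
We arrive, without any expansion, at
\be
N(r)=\frac{M(\ln(\ell_0/\ell))}{(1-a\theta)^2\,\ln2}, \qquad
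\ell=\ell_d\,\theta^{-1/(1+h)}, \qquad r=\ell\sqrt{1-\theta},
\label{N exact}
\ee
where the parameter $\theta$ runs from $1/R$ at the largest separation to 1 at
$r=0$.

The number of steps gained per halving of $r$ follows from
$d\theta/ds=(1+h)\theta$ and $-d\ln r/ds=(1-a\theta)/(1-\theta)$:
\be
\kappa\equiv-\frac{dN}{d\log_2r}
=\frac{1-\theta}{(1-a\theta)^4}
\left[(1-a\theta)M'(s)+(1-h^2)\,\theta M(s)\right].
\label{kappa}
\ee
For $s\gg1$ and $\theta s\ll1$ we have $\kappa\approx1$, which is the {\it upper}
scaling region. As $r\to0$, $\kappa$ vanishes like $r^2$.
Being analytic in $\ln r$ and not identically zero, $\kappa$ is therefore constant
on no interval. Between the two ends it has a hump. As $R\to\infty$ at fixed
$r/\ell_d$,
\be
\kappa/s_d\to(1-h^2)\,\theta(1-\theta)/(1-a\theta)^4.
\label{hump}
\ee
For $h=1/3$ the right-hand side has its maximum 0.54 at
$\theta=(\sqrt{33}-3)/4$, i.e., at $r=0.74\,\ell_d$.
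The height of the hump thus grows like $\ln R$.
At the Taylor microscale $\lambda\propto\ell_0R^{-1/2}$, on the other hand,
$\theta\leq(\ell_d/\lambda)^{1+h}\propto R^{-a}$, so that $\kappa\to1$.

The second measure of the spread is the variance, which was used in \cite{CCL}.
It can be treated for any monotone cascade such that $y_s/(\sigma\sqrt{s})$ tends
in law to a standard Gaussian variable $Z$ for some $\sigma>0$, and
$\bra y_s^4\ket\leq\mbox{const.}\times(1+s)^2$.
Both conditions hold for independent, identically distributed, bounded steps of
$\ln v_s$. They also hold for (\ref{Tsallis}), with $\sigma^2=X/9$, because
$(1-y^2/2k)^k\to\me^{-y^2/2}$ from below and $\bra x^4\ket=3/[(2k+3)(2k+5)]$.
Let $R\to\infty$ with
\be
z=\frac{(1+h)\ln(\ell_d/r)}{\sigma\sqrt{s_d}}
\ee
held fixed, and put $b=(1-h)/(1+h)$. We will show that
\be
\frac{\Var(\ln w)}{\sigma^2s_d}\to V(z)
=1+2b\,\Phi+b^2\left[(1+z^2)\Phi+z\phi-(z\Phi+\phi)^2\right],
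\label{V}
\ee
where $\phi$ and $\Phi$ are the density and the distribution function of $Z$,
evaluated at $z$.

Put $\gamma=\sigma\sqrt{s_d}\,\bar\gamma$ and
$\bar G=\ln(G\ell_d^2/c\nu)/(\sigma\sqrt{s_d})$, so that the left-hand side of
(\ref{V}) is $\Var(\bar G)$. From (\ref{law log}),
\be
0\leq\min(\xi_r,\gamma/2)-\xi\leq\frac12\ln2.
\label{min}
\ee
At fixed $\bar\gamma$ it follows that $\xi/s_d\to0$ and
$\psi/(\sigma\sqrt{s_d})\to\bar\gamma-(1-h)\min[z/(1+h),\bar\gamma/2]$.
This limit is a continuous increasing function of $\bar\gamma$, and its inverse is
$Z\mapsto Z+b\min(z,Z)$. Hence
\be
\bar G\to Z+b\min(z,Z) \quad \mbox{in law}.
\label{limit law}
\ee
To pass to the variance we need a uniform bound on the tails.
For large $R$, all depths that occur satisfy $s\leq s_d+\xi_r\leq2s_d$.
By (\ref{min}), $\psi\geq(1+h)\gamma/2$ for all $\gamma$, and
$\psi\leq(1+h)\gamma/2+\ln2$ for $\gamma\leq2\xi_r$.
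Markov's inequality for $y_s^4$ then gives
$\Prob(\vert\bar G\vert>\bar\gamma)\leq\mbox{const.}/\bar\gamma^4$ for all
sufficiently large $\bar\gamma$, uniformly in $R$.
The first two moments in (\ref{limit law}) therefore converge.
Finally, integration by parts gives $\bra Z\min(z,Z)\ket=\Phi$, while
$z-\min(z,Z)$ has the mean $z\Phi+\phi$ and the mean square
$(1+z^2)\Phi+z\phi$. This proves (\ref{V}).
The log-normal cascade is covered too, with $h=1/3+\mu/6$ and $\sigma^2=\mu/9$.
Indeed, the lower bound in (\ref{sandwich}) only replaces $y_s$ by $y_s-E/3$, and
the mean of $E$ stays bounded.

The function $V$ rises from 1 to $(1+b)^2=4/(1+h)^2$, the factor found in
\cite{CCL}. It involves the cascade only through $h$ and $\sigma$, and not through
$q$. The proof uses the balance only through the boundedness of the difference in
(\ref{min}), so the same profile holds for a sharp cutoff and for any smoothing of
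bounded logarithmic width.
If steps are counted by the variance, their mean number per halving between two
fixed values of $z$ grows like $\sqrt{\ln R}$.
Thus neither measure of the spread gives the {\it lower} region a slope that is
independent of the Reynolds number.

We now compare (\ref{N exact}) with the values of $n$ in \cite{AA}.
This requires one identification which is heuristic. Those values come from
least-squares fits to the logarithm of the PDF, and not from either of our widths.
They also do not vanish at the largest separation $r/\eta=1220$, where $n=6.00$
(4.00) for longitudinal (transverse) fluctuations.
We take that separation as $\ell_0$; it is the energy input scale adopted in
\cite{AA03}. We ascribe the value $n_0$ found there to the factor $\beta$, which
viscosity does not amplify, and put $n=n_0+N$.
At leading order, i.e., with $h=1/3$ and $M(s)=s$, Eq.~(\ref{N exact}) becomes
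\be
n=n_0+\frac{\log_2(\ell_0/\ell_d)+\frac34\log_2\theta}{(1-\theta/3)^2}, \qquad
\left(\frac{r}{\ell_d}\right)^2=\frac{1-\theta}{\theta^{3/2}}, \qquad
\ell_d=c^{3/4}\eta.
\label{n leading}
\ee
To this order $\bra\beta^2\ket$ is the Kolmogorov constant $C\approx2$
\cite{Sreenivasan95}, so that $c=30$ and $\ell_d/\eta=12.82$ for longitudinal
fluctuations; the same matching is used in \cite{CCL}.
For transverse ones, isotropy gives $\bra\beta^2\ket=4C/3$ and
$c=(15/2)\bra\beta^2\ket=20$, so that $\ell_d/\eta=9.46$.
Nothing is adjusted to the data at $r<\ell_0$.

The values of (\ref{n leading}) are listed in Table~\ref{steps}. All eighteen lie
within 8\% of the fitted ones.
At the smallest separation, the plain count $n_0+\log_2(\ell_0/r)$ gives 15.0
(13.0) against the fitted 21.5 (20.0). Equation (\ref{n leading}) gives 20.2
(18.8), and so accounts for four fifths of the excess.
The hump of (\ref{kappa}) is visible in the published numbers themselves.
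Their first six differences for longitudinal fluctuations are 1.5, 3.2, 2.8, 2.2,
1.7 and 0.8, while (\ref{n leading}) gives 1.3, 2.6, 2.8, 2.0, 1.4 and 1.1.
For transverse fluctuations they are 1.8, 3.6, 3.2, 2.1, 1.4 and 1.1, against 2.0,
3.1, 2.6, 1.7, 1.3 and 1.1.

The straight lines of \cite{AA} are reproduced by linear fits to the five smaller
and the five larger separations. The same procedure applied to (\ref{n leading})
gives the lower slope $-2.3$ ($-2.4$), where \cite{AA} has $-2.54$ ($-2.82$).
It gives the crossover length $\ell_c/\eta=48$ (37), where \cite{AA} has 48.26
(42.57). The latter agreement is the weaker test, since the division of the points
largely fixes the intersection.
The median eddy in (\ref{n leading}) undergoes at most
$\log_2(\ell_0/\ell_d)=6.6$ (7.0) actual halvings, fewer than the nine allowed in
\cite{GK}. An apparent $n$ near 20 therefore needs no eddies below the grid size.

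The accuracy of this comparison should not be overstated.
Keeping the values of $\alpha_0$ and $q$ of \cite{AA} in (\ref{N exact}) lowers the
limit of $n$ at $r=0$ from 20.8 to 18.5 (from 19.8 to 17.1), away from the fitted
values. One expects a central width to fall short of a fit that weights the tails,
because intense eddies are stopped deeper in the cascade, but we have not computed
this effect. Halving $\ell_0$, with $n_0$ raised by one, lowers the same limit of
(\ref{n leading}) by 1.25. The comparison thus carries a systematic uncertainty of
about 15\%.

In this paper, we showed that one cascade, stopped by the balance (\ref{balance}),
produces both of the regions found in \cite{AA}.
The twenty fitted step numbers and four fitted lines are replaced by one formula
and the two values at the largest separation.
The result supports the suggestion of \cite{AA} that the multifractal distribution
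still governs the dissipation range, since by (\ref{law}) the statistics there are
inertial statistics read at the size $(r^2+c\nu/g)^{1/2}$.
It does not support a second scaling law, or a role for the Taylor microscale.
The two readings can be told apart at higher Reynolds numbers, where we predict
that the steep part stays near $\ell_d$ and becomes steeper according to
(\ref{hump}) and (\ref{V}).
Three limitations remain. The exact conservation law (\ref{mean balance}) is proved
for martingale cascades, and the monotone cascade built on (\ref{Tsallis}) is not
one of them. The skewness and the spatial correlations of the field are not
treated. A derivation of (\ref{balance}) from the Navier-Stokes equation is an open
problem.

\begin{table}[tbp]
\begin{center}
\begin{tabular}{ccccccc}
 & \multicolumn{3}{c}{longitudinal ($\ell_d/\eta=12.82$)}
 & \multicolumn{3}{c}{transverse ($\ell_d/\eta=9.46$)} \\
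$r/\eta$ & $\theta$ & $n$, Eq.~(\ref{n leading}) & $n$, fitted
         & $\theta$ & $n$, Eq.~(\ref{n leading}) & $n$, fitted \\
\hline
2.38 & 0.967  & 20.2  & 21.5 & 0.942  & 18.8  & 20.0 \\
4.76 & 0.885  & 19.0  & 20.0 & 0.814  & 16.8  & 18.2 \\
9.52 & 0.686  & 16.4  & 16.8 & 0.567  & 13.7  & 14.6 \\
19.0 & 0.414  & 13.6  & 14.0 & 0.308  & 11.1  & 11.4 \\
38.1 & 0.201  & 11.6  & 11.8 & 0.141  & 9.39  & 9.30 \\
76.2 & 0.0874 & 10.2  & 10.1 & 0.0594 & 8.12  & 7.90 \\
152  & 0.0361 & 9.05  & 9.30 & 0.0243 & 7.04  & 6.80 \\
305  & 0.0145 & 8.01  & 8.10 & 0.0097 & 6.01  & 5.60 \\
609  & 0.0058 & 7.00  & 7.00 & 0.0039 & 5.00  & 4.70 \\
1220 &        & input & 6.00 &        & input & 4.00
\end{tabular}
\end{center}
\caption{The number of steps given by the closed formula (\ref{n leading}) with
$C=2$ and $\ell_0/\eta=1220$, and the values fitted in \protect\cite{AA} to the DNS
at $R_\lambda=381$. The dissipated share $\theta$ is listed so that each entry can
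be checked by substitution.}
\label{steps}
\end{table}

\begin{references}

\bibitem{K41} A.N.~Kolmogorov, Dokl. Akad. Nauk SSSR {\bf 30}, 301 (1941);
        {\bf 32}, 16 (1941).
\bibitem{Oboukhov62} A.M.~Oboukhov, J. Fluid Mech. {\bf 13}, 77 (1962).
\bibitem{K62} A.N.~Kolmogorov, J. Fluid Mech. {\bf 13}, 82 (1962).
\bibitem{Yaglom} A.M.~Yaglom, Sov. Phys. Dokl. {\bf 11}, 26 (1966).
\bibitem{Mandelbrot74} B.B.~Mandelbrot, J. Fluid Mech. {\bf 62}, 331 (1974).
\bibitem{Frisch-Parisi} U.~Frisch and G.~Parisi, in {\it Turbulence and
        Predictability in Geophysical Fluid Dynamics and Climate Dynamics},
        ed.\ by M.~Ghil, R.~Benzi and G.~Parisi (North-Holland, New York, 1985) 84.
\bibitem{Meneveau87} C.~Meneveau and K.R.~Sreenivasan,
        Phys. Rev. Lett. {\bf 59}, 1424 (1987).
\bibitem{AA4} T.~Arimitsu and N.~Arimitsu, Physica A {\bf 295}, 177 (2001).
\bibitem{AA} T.~Arimitsu and N.~Arimitsu, {\it Analysis of Velocity Fluctuation in
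        Turbulence based on Generalized Statistics}, cond-mat/0110349 (2001).
\bibitem{Gotoh02} T.~Gotoh, D.~Fukayama and T.~Nakano,
        Phys. Fluids {\bf 14}, 1065 (2002).
\bibitem{GK} T.~Gotoh and R.H.~Kraichnan, Physica D {\bf 193}, 231 (2004);
        nlin/0305040.
\bibitem{PV} G.~Paladin and A.~Vulpiani, Phys. Rev. A {\bf 35}, 1971 (1987).
\bibitem{Nelkin} M.~Nelkin, Phys. Rev. A {\bf 42}, 7226 (1990).
\bibitem{FV} U.~Frisch and M.~Vergassola, Europhys. Lett. {\bf 14}, 439 (1991).
\bibitem{Benzi91} R.~Benzi, L.~Biferale, G.~Paladin, A.~Vulpiani and M.~Vergassola,
        Phys. Rev. Lett. {\bf 67}, 2299 (1991).
\bibitem{EW} J.~Eggers and Z.J.~Wang, Phys. Rev. E {\bf 57}, 4281 (1998);
        chao-dyn/9701024.
\bibitem{Meneveau96} C.~Meneveau, Phys. Rev. E {\bf 54}, 3657 (1996).
\bibitem{Chev06} L.~Chevillard, B.~Castaing, E.~L\'{e}v\^{e}que and A.~Arneodo,
        Physica D {\bf 218}, 77 (2006); cond-mat/0510061.
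\bibitem{Chev12} L.~Chevillard, B.~Castaing, A.~Arneodo, E.~L\'{e}v\^{e}que,
        J.-F.~Pinton and S.~Roux, C. R. Physique {\bf 13}, 899 (2012);
        arXiv:1112.1036.
\bibitem{CCL} L.~Chevillard, B.~Castaing and E.~L\'{e}v\^{e}que,
        Eur. Phys. J. B {\bf 45}, 561 (2005); cond-mat/0311409.
\bibitem{Castaing90} B.~Castaing, Y.~Gagne and E.J.~Hopfinger,
        Physica D {\bf 46}, 177 (1990).
\bibitem{Heisenberg48} W.~Heisenberg, Z.~Phys. {\bf 124}, 628 (1948).
\bibitem{Smagorinsky63} J.~Smagorinsky, Mon. Weather Rev. {\bf 91}, 99 (1963).
\bibitem{Benzi99} R.~Benzi, L.~Biferale, S.~Succi and F.~Toschi,
        Phys. Fluids {\bf 11}, 1221 (1999); chao-dyn/9802020.
\bibitem{KS} I.~Karatzas and S.E.~Shreve, {\it Brownian Motion and Stochastic
        Calculus}, 2nd ed.\ (Springer, New York, 1991), Secs.~1.3, 3.5 and 4.3.
\bibitem{AA03} T.~Arimitsu and N.~Arimitsu, cond-mat/0306042 (2003).
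\bibitem{Sreenivasan95} K.R.~Sreenivasan, Phys. Fluids {\bf 7}, 2778 (1995).

\end{references}
\end{document}
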